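\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypotheses}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{{\bm u}}
\newcommand{\zz}{{\bm z}}
\newcommand{\f}{{\bm f}}
\newcommand{\bb}{{\bm b}}
\newcommand{\T}{{\bm T}}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\bm{\mathcal A}}
\newcommand{\PP}{\mathcal P}
\newcommand{\q}{\mathfrak q}
\newcommand{\hB}{\widehat B}
\newcommand{\hb}{\widehat\beta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Derivative estimates for parabolic systems]{A short proof of pointwise
derivative estimates for parabolic systems with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

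\begin{abstract}
We give a short proof of the pointwise estimates of Angiuli, Ferrari and Lorenzi
for the first three spatial derivatives of the semigroup associated to an elliptic
system with unbounded coefficients and first-order coupling. The proof rests on one
differential inequality, which has the same form at every order. It requires weaker
assumptions and covers derivatives of any order.
\end{abstract}

\maketitle

\section{Introduction}

Estimates for the spatial derivatives of a semigroup are the usual starting point
of the regularity theory for elliptic and parabolic problems with unbounded
coefficients. Once the behaviour of the first three derivatives near $t=0$ is known,
Schauder estimates follow by interpolation.

For bounded and smooth coefficients these estimates are classical
\cite{Fri,LSU,Sol}. For a single equation with unbounded coefficients they were
obtained, under dissipativity conditions, by Lunardi \cite{Lun} and by Bertoldi and
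Lorenzi \cite{BL}. See \cite{AL2} for the nonautonomous case and \cite{SK,XXZ} for
recent results in a probabilistic setting. The study of systems began later. Weakly
coupled systems are treated in \cite{DL}, and gradient estimates in the presence of
first-order coupling are proved in \cite{AALT,ALP}.

This paper deals with the operator which acts on functions $\zz:\R^d\to\R^m$ by
\[
\bA\zz=\sum_{i,l=1}^dq_{il}\partial_i\partial_l\zz
+\sum_{i=1}^d(b_iI_m+\hB_i)\partial_i\zz+C\zz .
\]
Here $Q=(q_{il})$, $\bb=(b_i)$ and the $m\times m$ matrices $\hB_i$ and $C$ may be
unbounded. Let $\{\T(t)\}_{t\ge0}$ be the associated semigroup in
$C_b(\R^d;\R^m)$. Angiuli, Ferrari and Lorenzi \cite[Theorem 3.1]{AFL} proved that
\[
|D^\ell\T(t)\f|^2\le ce^{Ht}\max\{t^{-(\ell-k)},1\}\,
S_\nu(t)\sum_{j=0}^k|D^j\f|^2,\qquad 0\le k\le\ell\le3,
\]
where $H$ is an explicit constant and $\{S_\nu(t)\}_{t\ge0}$ is a scalar semigroup.
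Their regularity results in H\"older, Zygmund, Sobolev and Besov spaces are derived
from this estimate. Their proof, the only one we know, applies the scalar parabolic
operator to a weighted sum of the functions $|D^j\uu|^2$, where $\uu$ solves the
system in a ball. This produces about fifty terms, which are estimated separately
and then balanced by optimizing seven parameters. The balance has to be redone for
each of the three sets of assumptions.

We show that this expansion can be avoided. To each order $j$ we attach an energy
$E_j\ge0$, made of the two terms with a good sign in the equation for $|D^j\uu|^2$.
One comes from the diffusion. The other is $V_j|D^j\uu|^2$, where $V_j$ measures the
dissipativity of the drift and of the potential. The key observation is that $V_j$
is \emph{affine in $j$}. Hence only the lowest and the highest order need an
assumption, and every intermediate order inherits the dissipativity of both. The
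lower-order terms of the Leibniz formula can then be estimated all at once, and we
obtain
\[
\PP|D^j\uu|^2\le-2\delta E_j+c(E_0+\dots+E_{j-1})
\]
for a scalar parabolic operator $\PP$ and some $\delta>0$. This system of
inequalities is triangular, and it stays so when cut-off functions and powers of $t$
are inserted. A sum with geometric coefficients is therefore a subsolution.

The argument gives the theorem of \cite{AFL} in full, with the same $H$ and the same
$S_\nu(t)$, and it works for every $\ell$. It uses no result of \cite{AFL}. We quote
only the construction of the scalar semigroup and the classical theory on balls,
whose constants do not enter the estimate.

Several ingredients are borrowed. The method is still that of Bernstein \cite{Ber},
and our final auxiliary function is that of \cite{AFL} with a different cut-off; see
\cite{BL} for the scalar case. The approximation on balls and the zeroth-order
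estimate follow \cite{AALT,AFL}. Using the diffusion term of each order to control
the next order is familiar from the estimates of Bando and Shi for the Ricci flow
\cite{Ban,Shi}. Our contribution is the choice of the energies and the reduction to
the two extreme orders.

Section \ref{sect-2} contains our assumptions, the construction of $\T(t)$ and the
check that the assumptions of \cite{AFL} imply ours. The estimates are proved in
Section \ref{sect-3}. Section \ref{sect-4} gives two examples, the second of which
shows that the constant in our main assumption cannot be improved. The classical
results that we use are stated in the Appendix.

\smallskip

{\bf General notation.}
The symbol $|\cdot|$ denotes the Euclidean norm of vectors, matrices and tensors.
For $h=(h_1,\dots,h_j)\in\{1,\dots,d\}^j$ we set
$\partial_h=\partial_{h_1}\cdots\partial_{h_j}$, and $D^j\uu$ is the tensor
$(\partial_h\uu)_h$. As in \cite{AFL}, if $P$ is a matrix-valued function, then
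$\lambda_P$ and $\Lambda_P$ are fixed functions such that
$\lambda_P|y|^2\le\langle Py,y\rangle\le\Lambda_P|y|^2$ for all vectors $y$. Scalar
operators act on vectors componentwise, and $s^+=\max\{s,0\}$.

{\bf Function spaces.}
The subscript ``$b$'' means that a function and its derivatives up to the indicated
order are bounded. The subscripts ``$c$'' and ``loc'' have their usual meaning. A
\emph{bounded classical solution} is a solution which is of class $C^{1,2}$ in
$(0,\infty)\times\R^d$, and is continuous and bounded in $[0,T]\times\R^d$ for every
$T>0$.

\section{Assumptions and preliminaries}\label{sect-2}

We fix an integer $N\ge1$, the highest order of the derivatives to be estimated, and
we set $\A_\nu=\Tr(QD^2)+\langle\bb,\nabla\rangle+\nu\Lambda_C$. In particular,
$\A_0$ has no potential term.

\begin{hyp}\label{base}
\begin{enumerate}[\rm(i)]
\item The entries of $Q$, $\bb$, $\hB_i$ and $C$ belong to
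$C^{N+\alpha}_{\rm loc}(\R^d)$ for some $\alpha\in(0,1)$. The matrix $Q$ is
symmetric and $\inf_{\R^d}\lambda_Q>0$.
\item There are $\nu\in[0,2)$ and a function $\hb_0$, which bounds the operator
norms of $\hB_1,\dots,\hB_d$, such that
\[
H:=\sup_{\R^d}\Big((2-\nu)\Lambda_C+\frac{d\hb_0^2}{2\lambda_Q}\Big)<\infty .
\]
\item There are $\mu\in\R$ and a positive function $\varphi\in C^2(\R^d)$, tending
to $\infty$ as $|x|\to\infty$, such that $\A_\nu\varphi\le\mu\varphi$.
\item For some $\kappa>0$ and all $x\in\R^d$,
\[
\langle Qx,x\rangle\le\kappa(1+|x|^2)^2\lambda_Q,\qquad
\Tr Q+\langle\bb,x\rangle\le\kappa(1+|x|^2)\lambda_Q .
\]
\end{enumerate}
\end{hyp}

For $1\le r\le N$, let $\xi_r$, $\beta_r$, $\hb_r$ and $\gamma_r$ be the pointwise
maxima of $|\partial_hQ|$, $|\partial_hb_i|$, $|\partial_h\hB_i|$ and
$|\partial_hC|$, respectively, over all $i$ and all $h$ of length $r$. We put
$\xi_2=0$ if $N=1$, and we define
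\[
\sigma=\hb_1+\xi_2,\qquad
\beta=\sum_{r=2}^N(\beta_r+\hb_r)+\sum_{r=3}^N\xi_r,\qquad
\gamma=\sum_{r=1}^N\gamma_r .
\]

\begin{hyp}\label{diss}
There are $K\in\R$, $\theta\in(0,1)$ and $M>0$ such that the functions
\[
V_j=K-2j\Lambda_{D^1\bb}-(2-\nu)\Lambda_C,\qquad W=V_N+\lambda_Q
\]
satisfy the following conditions in $\R^d$:
\begin{enumerate}[\rm(i)]
\item $d(\hb_0+j\xi_1)^2\le2\theta^2\lambda_QV_j$ for $j=0$ and for $j=N$;
\item $\sigma^2\le M\lambda_QW$, \ $\beta^2\le M(V_0+W)W$ \ and \
$\gamma^2\le MV_0W$.
\end{enumerate}
\end{hyp}

Note that
\begin{equation}\label{affine}
V_j=\Big(1-\frac jN\Big)V_0+\frac jNV_N .
\end{equation}
The left-hand side of Hypothesis \ref{diss}(i) is convex in $j$. Therefore
\emph{that inequality holds for all $j=0,\dots,N$}, and in particular $V_j\ge0$ for
these $j$.

We now recall the scalar theory; see \cite{AL1} and \cite[Section 2]{AL2}. The
constant $\Theta_C=\sup_{\R^d}\Lambda_C$ is finite because $H$ is. As is implicit in
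\cite{AFL}, the potential $\nu\Lambda_C$ is understood to be locally H\"older
continuous. This is needed only for the next statement, and it is automatic if
$\Lambda_C$ is the largest eigenvalue of the symmetric part of $C$.

\begin{pro}\label{scalar}
Under Hypotheses $\ref{base}$, for every $g\in C_b(\R^d)$ the equation
$D_tw=\A_\nu w$ has a unique bounded classical solution $w=S_\nu(\cdot)g$ with
initial value $g$. The operators $S_\nu(t)$ form a semigroup. Moreover,
$(S_\nu(t)g)(x)=\int_{\R^d}g(y)\,p(t,x,dy)$, where $p(t,x,\cdot)$ is a positive
measure of mass at most $e^{\nu\Theta_Ct}$.
\end{pro}

The next proposition constructs $\T(t)$. It also provides the only approximation
that we shall need.

\begin{pro}\label{approx}
Under Hypotheses $\ref{base}$, for every $\f\in C_b(\R^d;\R^m)$ the system
$D_t\uu=\bA\uu$ has a unique bounded classical solution $\T(\cdot)\f$ with initial
value $\f$, and
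\begin{equation}\label{zero}
|\T(t)\f|^2\le e^{Ht}S_\nu(t)|\f|^2,\qquad t>0 .
\end{equation}
Let $\f_n\in C^\infty_c(B(0,n);\R^m)$ be uniformly bounded and converge to $\f$
locally uniformly. Let $\uu_n$ solve the system in $B(0,n)$ with initial value
$\f_n$ and zero boundary values. Then $D^j\uu_n\to D^j\T(\cdot)\f$ locally uniformly
in $(0,\infty)\times\R^d$ for $0\le j\le N$.
\end{pro}

\begin{proof}
The functions $\uu_n$ exist by Theorem \ref{schauder}(i). Every solution $\zz$ of
the system satisfies
\[
(D_t-\A_\nu)|\zz|^2\le-2\lambda_Q|D^1\zz|^2+2\sqrt d\,\hb_0|\zz||D^1\zz|
+(2-\nu)\Lambda_C|\zz|^2\le H|\zz|^2 .
\]
The maximum principle (Theorem \ref{maximum}) gives
$|\uu_n(t,\cdot)|^2\le e^{Ht}S_\nu(t)|\f_n|^2$. Hence, for every $T>0$, the $\uu_n$
are uniformly bounded for $t\le T$.

Fix $\eps>0$. If we take first $R$ and then $n,n'$ large enough, we have
$|\uu_n-\uu_{n'}|^2\le\eps\varphi$ on the parabolic boundary of
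$(0,T]\times B(0,R)$. By the maximum principle,
$|\uu_n-\uu_{n'}|^2\le\eps e^{|H+\mu|t}\varphi$ in this cylinder. So $(\uu_n)$
converges locally uniformly in $[0,\infty)\times\R^d$. By Theorem
\ref{schauder}(ii), the time derivatives and the spatial derivatives up to order
$N+2$ converge locally uniformly for $t>0$. The limit is thus a bounded classical
solution, and it satisfies \eqref{zero} by dominated convergence. The same
comparison, with $\uu_{n'}$ replaced by any bounded classical solution with initial
value $\f$, proves uniqueness.
\end{proof}

By uniqueness, $\{\T(t)\}_{t\ge0}$ is a semigroup.

\subsection{The assumptions of Angiuli, Ferrari and Lorenzi}

The estimates up to order $N=1,2,3$ are proved in \cite{AFL} under Hypothesis 2.1 of
that paper together with, respectively, its Hypothesis 2.2, 2.3 or 2.4. These
assumptions contain Hypotheses \ref{base}(i) and (ii), with the same $\nu$, $\hb_0$
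and $H$, and also the following conditions.

\begin{enumerate}[\rm(a)]
\item $\sup_{\R^d}(\A_\nu\varphi-\mu\varphi)<\infty$ for some $\mu\in\R$ and some
positive $\varphi\in C^2(\R^d)$ tending to $\infty$ as $|x|\to\infty$.
\item $\Lambda_Q\le\kappa(1+|x|^2)\lambda_Q$ in $\R^d$, and
$\Tr Q+\langle\bb,x\rangle\le|x|^{-2}\langle Qx,x\rangle$ outside a ball.
\item $\xi_1^{\alpha_1}\le A_1\lambda_Q$, $\hb_1^{\mu_1}\le A_2\lambda_Q$ and, if
$N\ge2$, $\xi_2^{\alpha_2}\le A_3\lambda_Q$, for some constants $A_i>0$.
\item For some $\eps>0$ and all $j=0,\dots,N$,
\[
\sup_{\R^d}\big(2j\Lambda_{D^1\bb}+(2-\nu)\Lambda_C+G_j+\eps\Sigma_j\big)<\infty .
\]
\end{enumerate}
In (d) we have multiplied the condition of \cite{AFL} by $2j$ when $j\ge1$. The
functions $G_j$ are nonnegative. We only need the expressions of
\[
G_0=M_0\hb_0^2\lambda_Q^{-1},\qquad
G_N=d\big(\hb_0\lambda_Q^{-1/2}+N\sqrt{A_1}\,\xi_1^{1-\alpha_1/2}\big)^2,
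\]
where $M_0>d/2$. The function $\Sigma_j$ is the sum of the entries in row $j$ of the
table below. All the exponents in (c) and in the table lie in $[0,2]$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
N&j&\\ \hline
1&0&\gamma_1^{\tau_1}\\
 &1&\hb_1^{2-\mu_1},\ \gamma_1^{2-\tau_1}\\ \hline
2&0&\gamma_1^{\tau_1},\ \gamma_2^{\tau_2}\\
 &1&\beta_2^{\rho_2},\ \hb_1^{2-\mu_1},\ \hb_2^{\mu_2},\ \gamma_1^{2-\tau_1}\\
 &2&\xi_2^{2-\alpha_2},\ \beta_2^{2-\rho_2},\ \hb_1^{2-\mu_1},\ \hb_2^{2-\mu_2},\
    \gamma_1^{\tau_1},\ \gamma_2^{2-\tau_2}\\ \hline
3&0&\gamma_1^{\tau_1},\ \gamma_2^{\tau_2},\ \gamma_3^{\tau_3}\\
 &1&\beta_2^{\rho_2},\ \beta_3^{\rho_3},\ \hb_1^{2-\mu_1},\ \hb_2^{\mu_2},\
    \hb_3^{\mu_3},\ \gamma_1^{2-\tau_1},\ \gamma_2^{\tau_2}\\
 &2&\xi_2^{2-\alpha_2},\ \xi_3^{\alpha_3},\ \beta_2^{2-\rho_2},\ \hb_1^{2-\mu_1},\
    \hb_2^{2-\mu_2},\ \gamma_1^{\tau_1},\ \gamma_2^{2-\tau_2}\\
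 &3&\xi_2^{2-\alpha_2},\ \xi_3^{2-\alpha_3},\ \beta_2^{\rho_2},\
    \beta_3^{2-\rho_3},\ \hb_1^{2-\mu_1},\ \hb_2^{\mu_2},\ \hb_3^{2-\mu_3},\\
 & &\gamma_1^{2-\tau_1},\ \gamma_2^{2-\tau_2},\ \gamma_3^{2-\tau_3}
\end{array}
\]

\begin{pro}\label{compare}
For $N=1,2,3$, the assumptions of \cite{AFL} imply Hypotheses $\ref{base}$ and
$\ref{diss}$.
\end{pro}

\begin{proof}
Since $\varphi$ and $\lambda_Q$ have positive infima, (a) and (b) give Hypotheses
\ref{base}(iii) and (iv), with larger $\mu$ and $\kappa$.

Let $K$ be the largest of the suprema in (d), so that $G_j+\eps\Sigma_j\le V_j$. By
(c), $\xi_1\le\sqrt{A_1\lambda_Q}\,\xi_1^{1-\alpha_1/2}$. Hence the cases $j=0$ and
$j=N$ give Hypothesis \ref{diss}(i), with $\theta^2=\max\{d/(2M_0),1/2\}$.

Each entry of row $j$ is at most $V_j/\eps$, and $V_j\le\max\{V_0,V_N\}$ by
\eqref{affine}. To check Hypothesis \ref{diss}(ii), we write the square of each
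summand $g$ of $\sigma$, $\beta$ and $\gamma$ as $g^sg^{2-s}$.
\begin{itemize}
\item For $\sigma$, one factor is in row $N$ and the other is in (c).
\item For $\beta$, one factor is in row $N$ and the other is in an earlier row.
\item For $\gamma$, one factor is in row $N$ and the other is in row $0$, except
when $N=2$ and $g=\gamma_1$. In that case $\gamma_1^{\tau_1}$ is in rows $0$ and
$2$, and $\gamma_1^{2-\tau_1}$ is in row $1$. So
$\eps^2\gamma_1^2\le\min\{V_0,V_2\}\max\{V_0,V_2\}=V_0V_2$.\qedhere
\end{itemize}
\end{proof}

\section{Pointwise estimates for the derivatives of $\T(t)\f$}\label{sect-3}

By Proposition \ref{compare}, the cases $N=1,2,3$ of the following theorem contain
\cite[Theorem 3.1]{AFL}.

\begin{thm}\label{main}
Assume Hypotheses $\ref{base}$ and $\ref{diss}$. There is a constant $c>0$ such that
\begin{equation}\label{pointwise}
|(D^\ell\T(t)\f)(x)|^2\le ce^{Ht}\max\{t^{-(\ell-k)},1\}
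\bigg(S_\nu(t)\sum_{j=0}^k|D^j\f|^2\bigg)(x)
\end{equation}
for all $0\le k\le\ell\le N$, $\f\in C^k_b(\R^d;\R^m)$, $t>0$ and $x\in\R^d$.
\end{thm}

\begin{proof}
By truncation and mollification, choose $\f_n\in C_c^\infty(B(0,n);\R^m)$, bounded
in $C^k_b(\R^d;\R^m)$, such that $D^j\f_n\to D^j\f$ locally uniformly for $j\le k$.
Let $\uu=\uu_n$ be as in Proposition \ref{approx}. By Theorem \ref{schauder}(i),
$D^j\uu$ is of class $C^{1,2}$ in $[0,1]\times\overline{B(0,n)}$ for $j\le N$. We
work in this cylinder. The letter $c$ denotes positive constants independent of $n$,
$\f$, $t$ and $x$.

Set $\PP=D_t-\A_\nu-K$, $\delta=(1-\theta)/3$ and $w_j=|D^j\uu|^2$. For
$0\le j\le N$, let $\q_j$ be the sum of $|Q^{1/2}\nabla z|^2$ over the entries $z$
of $D^j\uu$, so that $\q_j\ge\lambda_Qw_{j+1}$. Define
\[
E_j=2\q_j+V_jw_j,\qquad F_j=\sum_{0\le i<j}E_i .
\]
From the definitions and \eqref{affine},
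\begin{equation}\label{control}
\lambda_Qw_i\le E_{i-1}\ \text{ and }\ V_Nw_i\le NE_i\quad(i>0),\qquad
V_0w_i\le NE_i\quad(i<N).
\end{equation}

\smallskip\noindent
{\bf The triangular inequality.} We claim that
\begin{equation}\label{triangular}
\PP w_j\le-2\delta E_j+cF_j,\qquad 0\le j\le N .
\end{equation}
Let $h$ have length $j$, and let $h(s)$ be obtained from $h$ by deleting $h_s$. The
Leibniz formula gives
\begin{align*}
(D_t-\A_0)\partial_h\uu
={}&\sum_{i=1}^d\hB_i\partial_i\partial_h\uu
+\sum_{s=1}^j\sum_{i,l=1}^d(\partial_{h_s}q_{il})\,
 \partial_i\partial_l\partial_{h(s)}\uu\\
&+C\partial_h\uu
+\sum_{s=1}^j\sum_{i=1}^d(\partial_{h_s}b_i)\,\partial_i\partial_{h(s)}\uu
+\bm R_h .
\end{align*}
We regard each term as a tensor indexed by $h$. By the Cauchy--Schwarz inequality,
the first line of the right-hand side has norm at most
$\sqrt d(\hb_0+j\xi_1)\sqrt{w_{j+1}}$. The inner product of the next two terms with
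$D^j\uu$ is at most $(\Lambda_C+j\Lambda_{D^1\bb})w_j$. Since
\[
\PP w_j=2\langle D^j\uu,(D_t-\A_0)D^j\uu\rangle-2\q_j-(\nu\Lambda_C+K)w_j,
\]
we obtain
\begin{equation}\label{bochner}
\PP w_j\le-E_j+2\sqrt d(\hb_0+j\xi_1)\sqrt{w_jw_{j+1}}+2\sqrt{w_j}\,|\bm R| .
\end{equation}
By Hypothesis \ref{diss}(i), which holds for all $j\le N$, the middle term is at
most $2\theta\sqrt{2\q_j}\sqrt{V_jw_j}\le\theta E_j$. If $j=0$, then $\bm R=0$ and
the claim follows.

If $j\ge1$, then $\bm R$ is a sum of products of the following types:
\begin{align*}
&D^rQ\,D^{j+2-r}\uu\quad\text{and}\quad D^r\bb\,D^{j+1-r}\uu &&(2\le r\le j),\\
&D^r\hB_i\,D^{j+1-r}\uu\quad\text{and}\quad D^rC\,D^{j-r}\uu &&(1\le r\le j).
\end{align*}
Hypothesis \ref{diss}(ii) and \eqref{control} therefore yield
\[
|\bm R|^2\le c\Big(\sigma^2w_j+\beta^2\sum_{0<i<j}w_i
+\gamma^2\sum_{0\le i<j}w_i\Big)\le cWF_j .
\]
Moreover, $Ww_j\le NE_j+F_j$, again by \eqref{control}. So the last term in
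\eqref{bochner} is at most $c\sqrt{(NE_j+F_j)F_j}\le\delta E_j+cF_j$. This proves
\eqref{triangular}.

\smallskip\noindent
{\bf The weights.} Let $\eta(x)=1-|x|^2/n^2$ and $\omega_j=t^{(j-k)^+}\eta^{2j}$, so
that $1=\omega_0\ge\omega_1\ge\dots\ge\omega_N\ge0$. By Hypothesis \ref{base}(iv),
in $B(0,n)$ we have $-\A_0\eta\le4\kappa\lambda_Q$ and
$|Q^{1/2}\nabla\eta|^2\le16\kappa\lambda_Q$.

Let $j\ge1$. We have $D_t\omega_j\le j\omega_{j-1}$ and
$-\A_0\eta^{2j}\le-2j\eta^{2j-1}\A_0\eta$. As $\inf\lambda_Q>0$, it follows that
\[
(D_t-\A_0)\omega_j\le c\lambda_Q\omega_{j-1},\qquad
|Q^{1/2}\nabla\omega_j|^2\le c\lambda_Q\omega_j\omega_{j-1}.
\]
Since $|Q^{1/2}\nabla w_j|^2\le4w_j\q_j$ and $\lambda_Qw_j\le E_{j-1}$, we get
\begin{align*}
\PP(\omega_jw_j)-\omega_j\PP w_j
&=w_j(D_t-\A_0)\omega_j-2\langle Q\nabla\omega_j,\nabla w_j\rangle\\
&\le c\,\omega_{j-1}E_{j-1}+c\sqrt{\omega_jE_j}\sqrt{\omega_{j-1}E_{j-1}}\\
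&\le\delta\,\omega_jE_j+c\,\omega_{j-1}E_{j-1}.
\end{align*}
Combining this with \eqref{triangular}, we find a constant $c_0>0$, independent of
$n$ and $\f$, such that
\begin{equation}\label{weighted}
\PP(\omega_jw_j)\le-\delta\,\omega_jE_j+c_0\sum_{0\le i<j}\omega_iE_i .
\end{equation}
This holds for $j=0$ as well, because $\omega_0=1$.

\smallskip\noindent
{\bf Conclusion.} Let $a=\delta/(\delta+c_0)$, so that $c_0\sum_{r\ge1}a^r=\delta$,
and put $v=\sum_{j=0}^Na^j\omega_jw_j$. By \eqref{weighted},
\[
\PP v\le\sum_{i=0}^Na^i\omega_iE_i\Big(-\delta+c_0\sum_{r\ge1}a^r\Big)=0 .
\]
The function $v$ vanishes for $|x|=n$, and
$v(0,\cdot)\le g_n:=\sum_{j=0}^k|D^j\f_n|^2$. The maximum principle gives
\[
a^\ell t^{\ell-k}\eta^{2\ell}|D^\ell\uu_n(t,\cdot)|^2\le v(t,\cdot)
\le e^{Kt}S_\nu(t)g_n,\qquad 0<t\le1 .
\]
We let $n\to\infty$, using Proposition \ref{approx} on the left and dominated
convergence on the right. Since $e^{Kt}\le ce^{Ht}$ for $t\le1$, this proves
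\eqref{pointwise} for $t\le1$.

For $t>1$, we apply the case $k=0$, $t=1$ to $\T(t-1)\f$ and then use \eqref{zero}:
\[
|D^\ell\T(t)\f|^2\le cS_\nu(1)|\T(t-1)\f|^2\le ce^{H(t-1)}S_\nu(t)|\f|^2 .\qedhere
\]
\end{proof}

Taking suprema in \eqref{pointwise} and using Proposition \ref{scalar}, we obtain
uniform estimates.

\begin{cor}
Assume Hypotheses $\ref{base}$ and $\ref{diss}$. There is a constant $c>0$ such
that, for all $0\le k\le\ell\le N$, $\f\in C^k_b(\R^d;\R^m)$ and $t>0$,
\[
\|\T(t)\f\|_{C^\ell_b(\R^d;\R^m)}\le
ce^{\frac12(H+\nu\Theta_C)t}\max\{t^{-\frac{\ell-k}2},1\}
\|\f\|_{C^k_b(\R^d;\R^m)} .
\]
\end{cor}

\section{Examples}\label{sect-4}

We first consider the operators of \cite[Section 6]{AFL}. With $s=1+|x|^2$, let
\[
Q=s^qQ_0,\qquad \bb=-s^px,\qquad \hB_i=s^rB_i^0,\qquad C=-s^gC_0 .
\]
Here $Q_0$, $B_i^0$ and $C_0$ are constant matrices, $Q_0$ is symmetric, and $Q_0$
and $C_0$ are positive definite. Suppose that the exponents are nonnegative and that
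\[
q<p+1,\qquad 2r<q+g .
\]
Then Theorem \ref{main} applies for every $N$ and every $\nu\in[0,2)$.

Indeed, we can take $\Lambda_{D^1\bb}=-s^p$, and positive multiples of $s^q$, $s^g$
and $s^r$ as $\lambda_Q$, $-\Lambda_C$ and $\hb_0$. As $|x|\to\infty$, we have
$\hb_0^2/\lambda_Q=o(s^g)$ and $\xi_1^2/\lambda_Q=o(s^p)$. Hence Hypothesis
\ref{diss}(i) holds for large $K>0$, and Hypotheses \ref{base} hold with
$\varphi=s$. Hypothesis \ref{diss}(ii) follows from the inequalities $s^g\le cV_0$
and $s^p+s^q+s^g\le cW$, together with
\[
\sigma\le c(s^r+s^q),\qquad \beta\le c(s^p+s^q+s^r),\qquad \gamma\le cs^g .
\]

Next we show that $\theta=1$ cannot be allowed in Hypotheses \ref{diss}. Let $d=1$,
$m=2$ and $\nu=0$. Identify $\R^2$ with $\mathbb C$, and set
\[
\bA\zz=\zz''-2\mathrm ix\zz'-(x^2+\mathrm i)\zz .
\]
Take $\lambda_Q=1$, $\Lambda_{D^1\bb}=0$, $\Lambda_C=-x^2$ and $\hb_0=2|x|$.
Hypotheses \ref{base} hold with $H=0$ and $\varphi=1+x^2$. For $K=1$ we have
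$V_j=1+2x^2$. So Hypothesis \ref{diss}(ii) holds, and the inequality in Hypothesis
\ref{diss}(i) holds with $\theta=1$. However, $\f(x)=e^{\mathrm ix^2/2}$ satisfies
$\bA\f=0$, so that $\T(t)\f=\f$. Thus $|D^1\T(t)\f|=|x|$ is unbounded, whereas
$S_0(t)|\f|^2=1$, and \eqref{pointwise} fails for $k=0$, $\ell=1$.

\appendix

\section{Classical results on balls}

Let $\Omega\subset\R^d$ be an open ball, let $T>0$, and assume Hypotheses
\ref{base}(i) and (ii). For a closed cylinder $\Gamma$, denote by $X(\Gamma)$ the
parabolic H\"older space $C^{1+(N+\alpha)/2,\,2+N+\alpha}(\Gamma;\R^m)$. Its
elements have continuous derivatives $D_t^rD^j$ for $2r+j\le N+2$.

The first theorem belongs to the Schauder theory of parabolic systems with bounded
coefficients; see \cite{Sol} and \cite[Chapter VII]{LSU}. Its scalar versions are
\cite[Chapter IV, Theorems 5.2 and 10.1]{LSU}. In part (i) the compatibility
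conditions hold because $\f$ vanishes near $\partial\Omega$.

\begin{thm}\label{schauder}
\begin{enumerate}[\rm(i)]
\item For every $\f\in C_c^\infty(\Omega;\R^m)$ there is a unique
$\zz\in X([0,T]\times\overline\Omega)$ such that $D_t\zz=\bA\zz$,
$\zz(0,\cdot)=\f$ and $\zz=0$ on $[0,T]\times\partial\Omega$.
\item Let $\tau\in(0,T)$ and let $\Omega'\subset\Omega$ be a closed ball. There is a
constant $c$ such that
$\|\zz\|_{X([\tau,T]\times\Omega')}\le c\sup_{(0,T)\times\Omega}|\zz|$ for every
$\zz\in X([0,T]\times\overline\Omega)$ with $D_t\zz=\bA\zz$.
\end{enumerate}
\end{thm}

The second theorem is the weak maximum principle; see \cite[Chapter 2]{Fri}.

\begin{thm}\label{maximum}
Let $L\in\R$, and let
$w\in C([0,T]\times\overline\Omega)\cap C^{1,2}((0,T]\times\Omega)$ satisfy
$(D_t-\A_\nu-L)w\le0$ in $(0,T]\times\Omega$. If $w\le0$ on the parabolic boundary
$(\{0\}\times\Omega)\cup([0,T]\times\partial\Omega)$, then $w\le0$ in
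$[0,T]\times\overline\Omega$.
\end{thm}

\end{document}
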